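\documentclass{article}
\usepackage[a4paper,total={140mm,237mm},left=35mm,top=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\acts}{\curvearrowright}
\newcommand{\cl}[1]{\overline{\langle #1\rangle}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathcal{R}}

\title{Permutation groups with no essential minimal operation}
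\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marimon and Pinsker determined the possible types of minimal operations above a permutation group. They showed that minimal orbit-semiprojections exist in all admissible arities if the group is finite or oligomorphic, and asked for a group with three orbits and no minimal ternary orbit-semiprojection. We solve this problem in a strong form. For every cardinal $s\geq 1$ we construct, in ZFC, a closed group with $s$ orbits on an uncountable set above which every minimal operation is unary. We also extend their existence theorem, replacing the hypothesis on the whole group by a hypothesis on a single block.
\end{abstract}
\noindent\textbf{Primary MSC classes:} 08A40, 20B07.\\
\textbf{Secondary MSC classes:} 03C50, 03E02, 20M20.

\tableofcontents

\section{Introduction}
\subsection{Motivation}

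A permutation group $G\acts B$ generates a closed clone $\cl G$, all of whose operations depend on one variable. The smallest ways of enlarging this clone are described by the minimal operations above it. A classification of these has two parts: one lists the types that a minimal operation can have, and one decides which of the types occur. For the trivial group on a finite set, the list is Rosenberg's~\cite{Rosenberg}, and P\'alfy~\cite{Palfy} showed that minimal semiprojections occur in all arities up to the size of the set. Bodirsky and Chen~\cite{BC} gave a list for oligomorphic groups. The most general result is the following.

\begin{theorem}[Marimon and Pinsker, {\cite[Theorem A]{MP}}]\label{thm:MP}
Let $G\acts B$ be a non-trivial permutation group with $s$ orbits. An operation minimal above $\cl G$ is unary, binary, a ternary quasi-minority of an explicit form, or an orbit-semiprojection of arity between $3$ and $s$. The third type occurs exactly when $G$ is a Boolean group acting freely and $s$ is a power of two or infinite. For finite or oligomorphic $G$, minimal orbit-semiprojections occur in each finite arity $k$ with $2\leq k\leq s$.
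\end{theorem}

Only the last assertion is restricted to a special class of groups. There is evidence in~\cite{MP} that the restriction might be unnecessary. For arbitrary $G$, almost minimal orbit-semiprojections exist in all these arities, and so do minimal ones if clones are not required to be closed. Nevertheless, Marimon and Pinsker considered it plausible that existence can fail, and posed the following problem.

\begin{prob}[{\cite[end of Section 7]{MP}}]\label{prob:MP}
Find a permutation group with three orbits above which no ternary orbit-semiprojection is minimal.
\end{prob}

The difficulty, which they point out, is that an orbit-semiprojection is arbitrary on tuples with entries in distinct orbits. One must therefore rule out operations about which nothing is known.

\subsection{Main results}

We solve Problem~\ref{prob:MP} for any number of orbits and all arities at once. In our examples the binary type disappears as well.

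\begin{mainthm}\label{thm:A}
For every cardinal $s\geq1$ there is a non-trivial closed permutation group $G\acts B$ with exactly $s$ orbits such that every operation minimal above $\cl G$ is unary. In particular, no orbit-semiprojection of any arity is minimal above $\cl G$.
\end{mainthm}

Constant operations are minimal above every non-trivial group, so the unary type cannot be removed too. Thus it is the only one of the four types in Theorem~\ref{thm:MP} whose presence can be inferred from the number of orbits. For $s\geq2$, the closed clones with unary part $\overline G$ form a non-trivial interval~\cite[Section 2.2]{MP}, and for our groups this interval has no atoms.

Theorem~\ref{thm:A} needs no set-theoretic hypothesis beyond ZFC. Its sets $B$ are uncountable, as both Theorem~\ref{thm:MP} and Problem~\ref{prob:MP} allow. We do not know whether there is a countable example.

In the opposite direction, we show that one well-behaved block is enough for existence, however $G$ acts elsewhere. A \textbf{block} is a subset of an orbit whose translates are pairwise equal or disjoint.

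\begin{mainthm}\label{thm:B}
Let $G\acts B$ have $s$ orbits and a block $\Delta$ with $|\Delta|>1$ satisfying one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\Delta$ is an orbit, and every element of $\overline G$ maps it onto itself;
\item $\Delta$ is finite;
\item $B$ is countable, and $\Delta$ meets only finitely many orbits of the pointwise stabiliser of any given finite subset of $B$.
\end{enumerate}
Then for every finite $k$ with $2\leq k\leq s$, some $k$-ary orbit-semiprojection is minimal above $\cl G$.
\end{mainthm}

This includes the cases treated in~\cite[Section 7]{MP}: groups with $\overline G=G$, finite groups, and oligomorphic groups on countable sets.

The proof of Theorem~\ref{thm:A} takes up Sections~\ref{sec:system}--\ref{sec:main}. Each orbit carries a generic family of partitions with labelled parts, and each label gives an invariant relation. An almost minimal operation $f$ of arity $k\geq 2$ must violate one of these relations. Using two partition theorems, we find $\alpha_1,\dots,\alpha_k\in\overline G$ such that $f(\alpha_1x_1,\dots,\alpha_kx_k)$ preserves that relation and still lies outside $\cl G$. This operation cannot generate $f$. Theorem~\ref{thm:B} is proved in Section~\ref{sec:exist}, which can be read independently.

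\subsection{Preliminaries}

We use the terminology of~\cite{MP}. A bar denotes closure under pointwise convergence, and $\langle\mathcal S\rangle$ is the clone generated by $\mathcal S$. So $\overline G$ consists of the maps agreeing with an element of $G$ on each finite set, and $\cl G$ consists of the operations $(x_1,\dots,x_k)\mapsto g(x_i)$ with $g\in\overline G$.

\begin{definition}
An operation $f\notin\cl G$ is \textbf{almost minimal} if all operations in $\cl{G\cup\{f\}}$ of smaller arity than $f$ lie in $\cl G$. It is \textbf{minimal} if, in addition, no closed clone lies strictly between $\cl G$ and $\cl{G\cup\{f\}}$.

A tuple is \textbf{transversal} if its entries lie in pairwise distinct orbits. An operation $f$ of arity $k\geq2$ is an \textbf{orbit-semiprojection} if there are $g\in\overline G$ and $i\leq k$ with $f(\bar a)=g(a_i)$ for every tuple $\bar a$ that is not transversal.
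\end{definition}

Our proofs rely on one result from~\cite{MP}.

\begin{fact}[{\cite[Theorem C]{MP}}]\label{fact:three}
If $G\acts B$ is not a free action, then every almost minimal operation of arity at least $3$ is an orbit-semiprojection.
\end{fact}

\section{A homogeneous system of covers}\label{sec:system}

In this section we build the action on a single orbit. We amalgamate a class of structures along a chain, in the manner of the homogeneous and special models of J\'onsson~\cite{Jonsson} and of Morley and Vaught~\cite{MV}. We then show that the resulting group admits no binary almost minimal operation.

\begin{notation}
Throughout Sections~\ref{sec:system} and~\ref{sec:partition}, $\mu$ is an infinite cardinal, $\theta=\mu^{++}$ and $\lambda=\beth_\theta$. Thus $\lambda$ is a strong limit cardinal of cofinality $\theta$, and $\theta^+<\lambda$. Ordinals below $\lambda$ are called \textbf{indices}. We write $[X]^n$ for the set of $n$-element subsets of $X$.
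\end{notation}

\subsection{Systems and their amalgamation}

\begin{definition}
A \textbf{system} has three disjoint sorts: \textbf{points} $X$, \textbf{covers} $W$ and \textbf{screens} $Z$. Covers and screens are called \textbf{tests}. A system carries functions
\[c\colon X\times W\to\lambda,\qquad d\colon[X]^2\times W\to\lambda,\]
a partial function $F$ from $[X]^3$ to $W$, and, for every index $i$:
\begin{itemize}
\item a relation $\in_i$ between points and tests, where for a cover $w$ we have $x\in_iw$ if and only if $c(x,w)=i$;
\item a strict partial order $<_i$ on tests, in which all covers are minimal;
\item a symmetric irreflexive relation $\perp_i$ on tests;
\item an irreflexive relation $\to_i$ on covers.
\end{itemize}
These are subject to three axioms.
\begin{enumerate}[label=(S\arabic*)]
\item If $u<_iv$ and $v\perp_iv'$, then $u\perp_iv'$.
\item For each point $x$, the set $\{u: x\in_iu\}$ is upward closed under $<_i$ and contains no two tests related by $\perp_i$.
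\item If $d(x,x',w)=i$ and $w\to_iv$, then $c(x,v)\neq c(x',v)$.
\end{enumerate}
\end{definition}

One should picture a cover as a partition of $X$ into labelled parts, and $<_i$ and $\perp_i$ as inclusion and disjointness of the parts labelled $i$. The function $F$ makes covers visible from the points, and (S3) forces covers to separate points. Screens will serve to reserve space when we construct embeddings.

A \textbf{subsystem} is a subset closed under $F$, with the induced structure. An \textbf{embedding} is an isomorphism onto a subsystem; it does not change indices. A finite set generates a finite subsystem. Two distinct tests are \textbf{unrelated} if none of the relations $<_i,\perp_i,\to_i$ holds between them in either order. An index is \textbf{used} in a system if it is a value of $c$ or $d$, or if some relation with that index is non-empty. A system is \textbf{small} if it has fewer than $\lambda$ elements and its used indices are bounded below $\lambda$. The union of a chain of fewer than $\theta$ small systems is small.

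\begin{lemma}\label{lem:amalg}
Let $A_1,A_2$ be small systems intersecting in a common subsystem $A_0$. There is a small system on $A_1\cup A_2$ with both as subsystems, in which the following hold for tests $u,v\notin A_0$ from opposite sides:
\begin{itemize}
\item $u\to_iv$ fails;
\item $u<_iv$ if and only if $u<_it<_iv$ for some $t\in A_0$;
\item $u\perp_iv$ if and only if $u<_it\perp_iv$ or $v<_it\perp_iu$ for some $t\in A_0$.
\end{itemize}
If $\rho<\lambda$ is infinite and both sides have at most $\rho$ elements and use at most $\rho$ indices, all below $\rho^+$, then the amalgam can be chosen with the same property.
\end{lemma}
\begin{proof}
Let $\leq_i$ be the transitive closure of the two orders. A chain can change sides only at an element of $A_0$. Hence $\leq_i$ is a partial order inducing the given ones, it has the stated form, and covers remain minimal.

Put $u\perp_iv$ if $u\leq_iu'$ and $v\leq_iv'$ for some $u',v'$ with $u'\perp_iv'$ in one of the sides. Put $x\in_iv$ if $u\leq_iv$ for some $u$ with $x\in_iu$ in one of the sides. This adds nothing within a side. For instance, let $u,v\in A_1$ and $u',v'\in A_2$ be as above, and pick $t,t'\in A_0$ with $u\leq_it\leq_iu'$ and $v\leq_it'\leq_iv'$. Then $t\perp_it'$ by (S1) in $A_2$, so $u\perp_iv$ by (S1) in $A_1$. In particular $\perp_i$ is irreflexive. The same interpolation deals with $\in_i$ and gives the stated form of $\perp_i$.

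Axiom (S1) and upward closure in (S2) hold by definition. Suppose that $x\in_iv$, $x\in_iv'$ and $v\perp_iv'$. If $x\in A_0$, we can move $v,v'$ upwards into a common side. Otherwise we can move them downwards into the side of $x$. Either way (S2) fails in one side, which is impossible.

Finally, add no new instances of $\to_i$ or $F$, and give the missing values of $c$ and $d$ pairwise distinct unused indices, as small as possible. With these indices $<_i$, $\perp_i$ and $\to_i$ are empty, so only (S3) needs checking. In a violation of (S3), none of $d(x,x',w)$, $c(x,v)$, $c(x',v)$ is a new value. So any two of $x,x',w,v$ lie in a common side, and hence all four do. This is again impossible.
\end{proof}

\subsection{The generic system}

\begin{lemma}\label{lem:generic}
There is a system $V=\bigcup_{\xi<\theta}V_\xi$, the union of a continuous chain of small subsystems, with the following properties. Here a set is called \textbf{bounded} if it lies in some $V_\xi$.
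\begin{enumerate}
\item[(E)] If $A$ is a subsystem of a small system $A'$, then every embedding $A\to V$ with bounded range extends to an embedding $A'\to V$ with bounded range.
\item[(H)] Every isomorphism between bounded subsystems of $V$ extends to an automorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from the empty system. Given $V_\xi$, consider all pairs $A\subseteq A'$, up to isomorphism over $A$, where $A$ is a subsystem of $V_\xi$, $|A'|\leq\beth_\xi$, and $A'$ uses only indices below $\beth_\xi$. There are fewer than $\lambda$ such pairs. Take an infinite $\rho<\lambda$ exceeding their number and all sizes and indices involved. Obtain $V_{\xi+1}$ by amalgamating each $A'$ over its $A$, in at most $\rho$ steps. By the last part of Lemma~\ref{lem:amalg}, the result is small. This gives (E), and (H) follows by a back-and-forth argument of length $\theta$.
\end{proof}

Note that $|V|\leq\lambda$ and that a union of fewer than $\theta$ bounded sets is bounded. From now on $X,W,Z$ are the sorts of $V$. By (E), any small extension of a bounded subsystem can be found inside $V$, and we shall use this freely. By (H), $\Aut(V)$ is $2$-transitive on $X$ and transitive on $W$.

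Let $H$ be the closure in $\operatorname{Sym}(X)$ of the group induced by $\Aut(V)$. By (H), every embedding $V\to V$ restricts to an element of $\overline H$. Conversely, every cover $w$ has a \textbf{code}, meaning a triple $\bar a$ with $F(\bar a)=w$. Hence any $g\in\overline H$ extends to $X\cup W$ by $g(F(\bar a))=F(g\bar a)$, and this extension agrees with an automorphism on each finite set. We denote it by $g$ as well.

\begin{lemma}\label{lem:twin}
Let $g\in\overline H$ and $a,b\in X$. If $c(b,gw)=c(a,w)$ for all covers $w$, then $b=ga$.
\end{lemma}
\begin{proof}
Suppose $b\neq ga$. Take any cover $w$, let $i=d(b,ga,gw)$, and take a cover $v$ with $w\to_iv$. Then $gw\to_igv$, so (S3) gives $c(b,gv)\neq c(ga,gv)=c(a,v)$.
\end{proof}

\subsection{Binary operations on one orbit}

\begin{lemma}\label{lem:collapse}
Let $f\colon X^2\to X$ be such that $f_\gamma\colon x\mapsto f(x,\gamma x)$ lies in $\overline H$ for every $\gamma\in\Aut(V)$. Then $f\in\cl H$.
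\end{lemma}
\begin{proof}
We first extend $f$ to pairs of covers.

\medskip\noindent\textbf{Claim 1:} If $w\in W$ and $\gamma w=\delta w$, then $f_\gamma(w)=f_\delta(w)$.

Let $\bar a$ be a code of $w$. Then so is $\bar a'=\delta^{-1}\gamma\bar a$. To the subsystem generated by $\bar a\bar a'$ add three points $\bar b$ with $F(\bar b)=w$. Leave $F$ undefined on the other new triples, and let all new values of $c$ and $d$ equal one unused index. This is a system, so we may take $\bar b$ in $V$. By (H), some automorphism $\sigma$ fixes $\bar b$ and sends $\bar a$ to $\bar a'$. Now $\delta\sigma$ agrees with $\gamma$ on $\bar a$ and with $\delta$ on $\bar b$. Hence $f_\gamma(w)=f_{\delta\sigma}(w)=f_\delta(w)$.

\medskip
We can therefore put $f(w,\gamma w)=f_\gamma(w)$. If two finite tuples from $X\cup W$ lie in one orbit of $\Aut(V)$, then applying $f$ to them componentwise gives a tuple in that orbit.

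Fix points $x,y$. The \emph{input} of a pair of covers $(w,w')$ is $(c(x,w),c(y,w'))$, and its \emph{output} is $c(f(x,y),f(w,w'))$. Call $(w,w')$ and $(u,u')$ \emph{$i$-opposed} if $w\perp_iu$ and $w'\perp_iu'$, and no other relation holds between $w$ and $u$ or between $w'$ and $u'$. In that case $f(w,w')\perp_if(u,u')$, so the two pairs do not both have output $i$.

A pair with input $(i,i)$ has output $i$. If $i$ is not an entry of the input of $(w,w')$, then (E) provides an $i$-opposed pair with input $(i,i)$. Hence the output of a pair is always an entry of its input.

\medskip\noindent\textbf{Claim 2:} Either the output is always the first entry of the input, or it is always the second.

Otherwise some $(w,w')$ has input $(i,i')$ and output $i\neq i'$, and some $(v,v')$ has input $(k',k)$ and output $k\neq k'$. For $l\notin\{i,k\}$, there is a pair of new covers with input $(l,i)$ which is $i$-opposed to $(w,w')$, and its output must be $l$. Replacing $(w,w')$ by this pair, we may assume $i\neq k$, $w\neq v$ and $w'\neq v'$. It is then consistent with the axioms to add a pair with input $(k,i)$ which is $i$-opposed to $(w,w')$ and $k$-opposed to $(v,v')$. Its output is neither $i$ nor $k$, a contradiction.

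\medskip
Call $(x,y)$ \emph{left} or \emph{right} according to the two cases of Claim 2. Suppose that $(x,y)$ is left and $(x',y')$ is right, with $x\neq x'$ and $y\neq y'$. Take covers $w,v$ whose only relation is $w\to_0v$, such that
\[c(x,w)=c(x',w)=d(x,x',w)=0,\qquad c(x,v)=1,\qquad c(x',v)=2.\]
Take $w',v'$ in the same way for $y,y'$, except that $c(y,v')=2$ and $c(y',v')=1$. Then $b=f(x,y)$ and $b'=f(x',y')$ are distinct, $d(b,b',f(w,w'))=0$, and $f(w,w')\to_0f(v,v')$. But $c(b,f(v,v'))=1=c(b',f(v,v'))$, contrary to (S3).

For any two pairs of points, there is a third that differs from each in both coordinates. So all pairs are on the same side, say left. With $g=f_{\id}$ we get $c(f(x,y),gw)=c(x,w)$ for all $w$. By Lemma~\ref{lem:twin}, $f(x,y)=gx$.
\end{proof}

\section{Two partition theorems}\label{sec:partition}

We now show that colourings of $X$ (Proposition~\ref{prop:indiv}) and maps from $X$ to itself (Proposition~\ref{prop:canon}) become simple on a suitable copy of $V$. The underlying idea is the one behind the indivisibility of the random graph~\cite{Henson}; for saturated structures of regular cardinality see~\cite[Proposition 2.14]{AKM}. If every attempt to build a good copy gets stuck, one realises all the obstructions by a single point and reaches a contradiction. As $\lambda$ is singular, we must take care to keep the attempts bounded.

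Fix an index $j$ for the whole section.

\subsection{Dead ends and reservoirs}

Let $D$ be the system obtained from $V$ by adding a screen $\top$ and, for every point $x$, a screen $\hat x$. The only new relations are the following:
\begin{itemize}
\item $x\in_j\top$ for all points $x$, and $u<_j\top$ for all tests $u\neq\top$;
\item $x'\in_j\hat x$ for all points $x'\neq x$, and $w<_j\hat x$ for all covers $w$ with $c(x,w)\neq j$.
\end{itemize}
The axioms are immediate. Since $D$ is the union of a chain of $\theta$ small subsystems, (E) shows that every embedding of a finite subsystem of $D$ into $V$ extends to $D$.

\begin{lemma}\label{lem:apart}
There are embeddings $\alpha,\beta\colon V\to V$ with $c(\beta x,\alpha w)\neq j$ for all $x\in X$ and $w\in W$. Either one of them can be required to have a given point in its range.
\end{lemma}
\begin{proof}
Take screens $z\perp_jz'$ and embeddings $\alpha,\beta\colon D\to V$ sending $\top$ to $z$ and $z'$, respectively. Then $\alpha w<_jz$ and $\beta x\in_jz'$, so $\beta x\notin_j\alpha w$. For the last assertion, compose both with an automorphism.
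\end{proof}

A \textbf{base} is a set $N$ consisting of at most one point. Given $N$, we write $D$ as the union of a continuous chain $(D_\xi)_{\xi<\theta}$ of small subsystems, as follows. Start with $D_0=N\cup\{\top\}$. For each $V_\zeta\supseteq N$ in turn, first add its tests and the screens $\hat y$ of its points $y$, and in the next step add its points. So each step adds only tests or only points, and $\hat y$ is added before $y$ whenever $y\notin N$.

\begin{definition}
A \textbf{rule} $\R$ assigns to each screen $z$ of $V$ a set $\R(z)\subseteq X$. An embedding $e$ of $D$, or of a subsystem between some $D_\xi$ and $D_{\xi+1}$, \textbf{obeys} $\R$ if it fixes $N$ and $e(y)\in\R(e(\hat y))$ for all points $y\notin N$ in its domain.

A \textbf{frame} is a pair $(S,\Pi)$, where $S$ is some $V_\zeta\supseteq N$ and $\Pi$ is a set of screens of $S$, with $\Pi=\emptyset$ if $N\neq\emptyset$. A test $u\notin S$ \textbf{fits} the frame if $u\perp_jv$ for all $v\in S$ such that $v\leq_j\pi$ for some $\pi\in\Pi$, and there are no other relations between $u$ and tests of $S$.
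\end{definition}

\begin{lemma}\label{lem:dead}
Suppose that no embedding $D\to V$ obeys $\R$, and let $(S,\Pi)$ be a frame. Then there are $\xi<\theta$, with $D_{\xi+1}\setminus D_\xi$ consisting of points, and an embedding $e\colon D_\xi\to V$ with bounded range, such that:
\begin{enumerate}[label=(\alph*)]
\item $\ran e\cap S=N$, and all tests in $\ran e$ fit the frame;
\item for every bounded $L\subseteq X\setminus S$ there are $y\in D_{\xi+1}\setminus D_\xi$ and an embedding $e^+\supseteq e$ of a subsystem of $D_{\xi+1}\setminus\{y\}$, with all new values in $L$, such that $e^+\cup\{y\mapsto x\}$ is not an embedding for any $x\in L\cap\R(e(\hat y))$.
\end{enumerate}
\end{lemma}

We call $e$ a \textbf{dead end} for the frame, and $(e^+,y)$ an \textbf{obstruction} for $e$ in $L$.

\begin{proof}
Call an embedding $D_\xi\to V$ an \emph{attempt} if it has bounded range, obeys $\R$ and satisfies (a). We can add to $S$ a screen $z$ fitting the frame whose only memberships are $a\in_jz$ for $a\in N$. Sending $\top$ to $z$ gives an attempt on $D_0$. At limit stages below $\theta$, a union of attempts is an attempt.

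Let $e$ be an attempt on $D_\xi$, and suppose that the next step adds tests. Choose $V_\zeta\supseteq S\cup\ran e$. Amalgamate $V_\zeta$ and $D_{\xi+1}$ over $\ran e$ by Lemma~\ref{lem:amalg}, and embed the result into $V$ over $V_\zeta$. By that lemma, a new test $u$ is related to a test $v\in S$ only when $u<_it\perp_iv$ for some $t\in\ran e$, and then the relation is $u\perp_iv$. All such $t$ fit the frame, and $u<_je(\top)$. Hence $u$ fits the frame, and we have an attempt on $D_{\xi+1}$.

A chain of attempts cannot exhaust $D$. So some attempt $e$ on some $D_\xi$ does not extend to an attempt on $D_{\xi+1}$, and this step adds points. Given $L$, use Zorn's lemma to choose a maximal extension $e^+$ of $e$ within $D_{\xi+1}$ that obeys $\R$ and has its new values in $L$. Its domain omits some point $y$ of $D_{\xi+1}$, and (b) follows from maximality.
\end{proof}

For $\eta<\theta$, fix a cardinal $\rho_\eta<\lambda$ exceeding $\theta$, $\beth_\eta$, $|V_\eta|$ and all indices used in $V_\eta$. The next lemma provides sets in which many obstructions can be realised together.

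\begin{lemma}\label{lem:reservoir}
For every $\eta<\theta$ there is a bounded set $L_\eta\subseteq X\setminus V_\eta$ with the following property. Let $(A_\nu)$ be a family of at most $\rho_\eta$ subsystems of $V$, each contained in $V_\eta\cup L_\eta$ and of size at most $\rho_\eta$. Let $A_\nu\cup\{y_\nu\}$ be an extension of $A_\nu$ by one point, using only indices below $\rho_\eta$. Assume that for $\nu\neq\nu'$:
\begin{enumerate}[label=(R\arabic*)]
\item $A_\nu\cap A_{\nu'}$ is empty or a single point;
\item for tests $u\in A_\nu$ and $u'\in A_{\nu'}$, neither $u<_iu'$ nor $u\to_iu'$ holds, and if $u\perp_iu'$, then $y_\nu\notin_iu$ or $y_{\nu'}\notin_iu'$.
\end{enumerate}
Then there is $x\in L_\eta\setminus\bigcup_\nu A_\nu$ such that $\id_{A_\nu}\cup\{y_\nu\mapsto x\}$ is an embedding for every $\nu$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_\eta$. We add points to $V_\eta$ in $\rho^+$ stages. At each stage, consider every set $K$ of at most $\rho$ points added earlier, and every one-point extension of $V_\eta\cup K$ using indices below $\rho^+$. Add a point realising that extension. Wherever this does not specify them, leave $F$ undefined and give $d$ the value $\rho$. Since $\to_\rho$ is empty on $V_\eta$, the result is a system, and it is small. Embed it into $V$ over $V_\eta$, and let $L_\eta$ be the set of added points.

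Given the family, put $K=L_\eta\cap\bigcup_\nu A_\nu$. As $|K|\leq\rho$, the set $K$ was considered at some stage. So it suffices to extend $V_\eta\cup K$ by a point $x$ which behaves like $y_\nu$ over each $A_\nu$, using indices below $\rho^+$.

Copy $c$, $d$ and $F$ from each $A_\nu\cup\{y_\nu\}$. By (R1), no value is specified twice. On the remaining arguments involving $x$, leave $F$ undefined and give $d$ the value $\rho$. For covers $w\notin\bigcup_\nu A_\nu$ put $c(x,w)=i^*$, where $\rho\leq i^*<\rho^+$ and $i^*$ is not a value of $c$ on $V_\eta\cup K$. For a screen $z$, put $x\in_iz$ if $y_\nu\in_iu\leq_iz$ for some $\nu$ and some $u\in A_\nu$. By (R2), this agrees with $y_\nu$ on $A_\nu$.

Upward closure in (S2) is clear. By (S1), a failure of the other half would give $u\perp_iu'$ with $y_\nu\in_iu\in A_\nu$ and $y_{\nu'}\in_iu'\in A_{\nu'}$. This is excluded by (S2) if $\nu=\nu'$, and by (R2) otherwise.

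For (S3), let $d(x,x',w)=i$ and $w\to_iv$. Then $i<\rho$, so $x',w$ lie in one $A_\nu$. If $v\in A_\nu$, then (S3) is inherited from $A_\nu\cup\{y_\nu\}$. If not, then $v$ lies in no $A_{\nu'}$ by (R2), and $c(x,v)=i^*\neq c(x',v)$.
\end{proof}

\subsection{Colourings of points}

\begin{prop}\label{prop:indiv}
For every $a\in X$ and every $\chi\colon X\to\mu$, there is an embedding $e\colon V\to V$ fixing $a$ such that $\chi\circ e$ is constant on $X\setminus\{a\}$.
\end{prop}
\begin{proof}
Take the base $N=\{a\}$. For $\nu<\mu$, let $\R_\nu$ be the rule with constant value $\chi^{-1}(\nu)$. Suppose that none of these rules is obeyed by an embedding of $D$. Choose successively dead ends $e_\nu\colon D_{\xi_\nu}\to V$ for $\R_\nu$ and frames $(S_\nu,\emptyset)$, where $S_\nu$ contains the ranges of all earlier dead ends.

Choose $\eta$ such that $V_\eta$ contains all $S_\nu$ and all $\ran e_\nu$, and $\rho_\eta$ exceeds the sizes and used indices of all $D_{\xi_\nu+1}$. Then choose successively obstructions $(e_\nu^+,y_\nu)$ for $e_\nu$ in $L_\eta\setminus\bigcup_{\nu'<\nu}\ran e_{\nu'}^+$.

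The subsystems $\ran e_\nu^+$ meet pairwise in $\{a\}$, and tests from different ones are unrelated. Lemma~\ref{lem:reservoir} gives a point $x\in L_\eta$ outside all of them such that every $e_\nu^+\cup\{y_\nu\mapsto x\}$ is an embedding. By the definition of an obstruction, $\chi(x)\neq\nu$ for all $\nu<\mu$. This is absurd.
\end{proof}

\subsection{Maps between points}

\begin{prop}\label{prop:canon}
Let $g\in\overline H$, and let $(h_p)_{p\in P}$ be a family of at most $\mu$ partial maps from $X$ to $X$, not all empty. Then there is an embedding $e\colon V\to V$ whose range meets the domain of some $h_p$, such that
\begin{equation}\label{eq:canon}
c(h_p(ex),g(ew))=j\quad\Longrightarrow\quad c(x,w)=j
\end{equation}
for all $p\in P$, $x\in X$ and $w\in W$ for which $h_p(ex)$ is defined.
\end{prop}
\begin{proof}
Let $T$ be the union of the domains, and let $a\in T$. Proposition~\ref{prop:indiv} gives an embedding $e_0$ such that $e_0^{-1}(T)$ is $\{a\}$ or $X$. Replacing $h_p$ by $h_pe_0$ and $g$ by $ge_0$, we may assume that $T=\{a\}$ or $T=X$.

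Say that $p$ \emph{hits} a screen $z$ at $x$ if $h_p(x)$ is defined and $c(h_p(x),gw)=j$ for some cover $w<_jz$. Let $\R(z)$ be the set of points at which no $p$ hits $z$. If $z\perp_jz'$, then covers $w<_jz$ and $w'<_jz'$ satisfy $gw\perp_jgw'$. So no $p$ hits both $z$ and $z'$ at the same point. As $|P|\leq\mu$, we obtain:
\begin{enumerate}
\item[($\dagger$)] if the screens $z_\nu$, $\nu<\mu^+$, are pairwise related by $\perp_j$, then $X=\bigcup_\nu\R(z_\nu)$.
\end{enumerate}
Moreover, if $e\colon D\to V$ is an embedding with $ex\in\R(e\hat x)$, then \eqref{eq:canon} holds for this $x$. Indeed, $c(x,w)\neq j$ implies $ew<_je\hat x$.

\medskip\noindent\textbf{Case 1:} $T=\{a\}$. Take $\mu^+$ screens, pairwise related by $\perp_j$, with $a$ in no relation $\in_i$ to any of them. By ($\dagger$), $a\in\R(z)$ for one of them. Extend the map $a\mapsto a$, $\hat a\mapsto z$ to an embedding $D\to V$. Its restriction to $V$ is as required.

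\medskip\noindent\textbf{Case 2:} $T=X$. Take $N=\emptyset$. It suffices to find an embedding of $D$ obeying $\R$, so suppose that there is none. By recursion on $\nu<\mu^+$ we choose dead ends $e_{\nu,\eta}$ for all $\eta<\theta$, together with screens $\pi_{\nu,\eta}\in\ran e_{\nu,\eta}$. For fixed $\nu$, these dead ends will have a common domain, and the union of their ranges will be bounded.

At stage $\nu$, the ranges from all earlier stages lie in some $V_\zeta$. Add to $V_\zeta$ a set of $\theta^+$ screens, called \emph{markers}, which are unrelated to each other and to all tests of $V_\zeta$. Let $S_\nu$ be a member of the chain $(V_\xi)$ containing $V_\zeta$ and the markers, and put
\[\Pi_\nu=\{\pi_{\nu',\eta}:\nu'<\nu,\ \eta<\theta\}.\]
For each marker $m$, choose a dead end for the frame $(S_\nu,\Pi_\nu\cup\{m\})$. Among these $\theta^+$ dead ends, at least $\theta$ have the same domain and have their ranges in the same $V_\xi$. List $\theta$ of those as $e_{\nu,\eta}$, $\eta<\theta$, with distinct markers $m_{\nu,\eta}$. Choose an obstruction $(e^+_{\nu,\eta},y_{\nu,\eta})$ for $e_{\nu,\eta}$ in
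\[L_\eta\setminus\Bigl(S_\nu\cup\bigcup_{\nu'<\nu}\ran e^+_{\nu',\eta}\Bigr),\]
and put $\pi_{\nu,\eta}=e_{\nu,\eta}(\hat y_{\nu,\eta})$. This completes stage $\nu$.

As $\mu^+<\theta$, we can now fix $\eta$ such that $V_\eta$ contains every $S_\nu$ and every $\ran e_{\nu,\eta'}$. We also require that $\rho_\eta$ exceed the size and used indices of $D_{\xi+1}$ whenever $D_\xi$ is the domain of one of these dead ends. Put $A_\nu=\ran e^+_{\nu,\eta}$, and regard $y_\nu=y_{\nu,\eta}$ as a new point over $A_\nu$ by means of $e^+_{\nu,\eta}$. The $A_\nu$ are pairwise disjoint by construction.

\medskip\noindent\textbf{Claim:} This family satisfies (R2).

Let $\nu<\nu'$, and let $u\in A_\nu$ and $u'\in A_{\nu'}$ be related tests. Since $u\in S_{\nu'}$ and $u'$ fits its frame, the relation is $\perp_j$, and $u\leq_j\pi$ for some $\pi\in\Pi_{\nu'}\cup\{m_{\nu',\eta}\}$. The marker is distinct from and unrelated to $u$, so $\pi=\pi_{\nu'',\eta'}$ for some $\nu'',\eta'$.

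If $\nu''\neq\nu$, then one of $u,\pi$ fits a frame containing the other, which rules out $u\leq_j\pi$. So $\nu''=\nu$. Now $\pi\perp_jm_{\nu,\eta'}$, and hence $u\perp_jm_{\nu,\eta'}$ by (S1). As $u$ fits its frame, $m_{\nu,\eta'}\leq_j\pi'$ for some $\pi'\in\Pi_\nu\cup\{m_{\nu,\eta}\}$. By the choice of the markers, $\eta'=\eta$. Thus $u\leq_j\pi_{\nu,\eta}$. Since $y_\nu\notin_j\pi_{\nu,\eta}$, we get $y_\nu\notin_ju$, proving the claim.

\medskip
Lemma~\ref{lem:reservoir} now gives $x\in L_\eta\setminus\bigcup_\nu A_\nu$ such that every $e^+_{\nu,\eta}\cup\{y_\nu\mapsto x\}$ is an embedding. Hence $x\notin\R(\pi_{\nu,\eta})$ for all $\nu<\mu^+$. But for $\nu<\nu'$ we have $\pi_{\nu,\eta}\in\Pi_{\nu'}$, and so $\pi_{\nu',\eta}\perp_j\pi_{\nu,\eta}$. This contradicts ($\dagger$).
\end{proof}

\section{Groups above which every minimal operation is unary}\label{sec:main}

In this section we prove Theorem~\ref{thm:A}. We take a product of the groups built above, with rapidly increasing cardinalities. The growth lets us treat the variables of an operation one at a time, a device familiar from the canonisation lemma of Erd\H{o}s, Hajnal and Rado~\cite{EHR}.

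Fix a cardinal $s\geq1$. For ordinals $t<s$, define recursively
\[\kappa_t=\aleph_0+s+\sum_{r<t}\lambda_r,\qquad \mu_t=2^{\kappa_t},\qquad \lambda_t=\beth_{\mu_t^{++}}.\]
Let $X_t$, $W_t$ and $H_t$ be the points, covers and group obtained in Section~\ref{sec:system} for $\mu=\mu_t$. Let $B$ be the disjoint union of the $X_t$, and let $G=\prod_{t<s}H_t$. This is a closed permutation group with orbits $X_t$. Its action is not free, and $\overline G=\prod_{t<s}\overline{H_t}$.

\begin{definition}
Let $f\colon B^k\to B$, and suppose there are $g\in\overline G$ and $\ell\colon s\to\{1,\dots,k\}$ such that $f(\bar a)=g(a_{\ell(t)})$ for all $t<s$ and $\bar a\in X_t^k$. Note that $f$ determines $g$ and $\ell$. A tuple $\bar a\in B^k$ is \textbf{regular} if, for some $t$, we have $a_{\ell(t)}\in X_t$ and $f(\bar a)=g(a_{\ell(t)})$. Otherwise it is \textbf{exceptional}. We call such an $f$ \textbf{tame} if all its exceptional tuples are transversal.

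An \textbf{instance} of $f$ is an operation $f(\alpha_1x_1,\dots,\alpha_kx_k)$ with $\alpha_1,\dots,\alpha_k\in\overline G$.
\end{definition}

An instance of a tame operation is tame, with the same $\ell$ and with $g$ replaced on $X_t$ by $g\alpha_{\ell(t)}$. A tuple $\bar a$ is exceptional for the instance if and only if $(\alpha_1a_1,\dots,\alpha_ka_k)$ is exceptional for $f$. Operations in $\cl G$ have no exceptional tuples.

\begin{lemma}\label{lem:tame}
Every almost minimal operation $f$ of arity $k\geq2$ is tame and has an exceptional tuple.
\end{lemma}
\begin{proof}
Tameness follows from Fact~\ref{fact:three} if $k\geq3$, and then $\ell$ is constant. If $k=2$, then $f(x,\gamma x)\in\overline G$ for all $\gamma\in G$. So $f$ maps $X_t^2$ into $X_t$, and tameness follows from Lemma~\ref{lem:collapse}.

If $\ell$ is constant, an exceptional tuple exists because $f\notin\cl G$. Otherwise $k=2$, and there are $t,t'$ with $\ell(t)=1$ and $\ell(t')=2$. Then every tuple in $X_{t'}\times X_t$ is exceptional.
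\end{proof}

\begin{prop}\label{prop:descent}
Let $f$ be tame with an exceptional tuple. Then there are a $G$-invariant relation $Q$ not preserved by $f$, and an instance of $f$ which preserves $Q$ and has an exceptional tuple.
\end{prop}
\begin{proof}
Let $\bar b$ be exceptional, and fix $t$ with $f(\bar b)\in X_t$. For $w\in W_t$ and $j<\lambda_t$, write $w[j]=\{x\in X_t:c(x,w)=j\}$. There are $w$ and $j$ with
\[f(\bar b)\in(gw)[j]\qquad\text{and}\qquad b_{\ell(t)}\notin w[j].\]
This is clear if $b_{\ell(t)}\notin X_t$, and otherwise it follows from Lemma~\ref{lem:twin}. Fix this $j$, and define the $G$-invariant relation
\[Q=\{(a,\bar u)\in B\times X_t^3:\ \bar u\text{ is a code of a cover }w\text{ with }a\notin w[j]\}.\]
Every $a\in B$ is the first entry of a tuple in $Q$, and $f$ acts on $X_t^k$ as $g(x_{\ell(t)})$. Hence $f$ preserves $Q$ if and only if
\begin{equation}\label{eq:Q}
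f(\bar a)\in(gw)[j]\quad\Longrightarrow\quad a_{\ell(t)}\in w[j]\qquad\text{for all }\bar a\in B^k,\ w\in W_t.
\end{equation}
So $f$ does not preserve $Q$. The same criterion applies to every instance of $f$, and regular tuples always satisfy it.

Call a tuple \emph{critical} if it is exceptional and its value lies in $X_t$. Define the \emph{trace} of a critical tuple $\bar a$ to be $\{w\in W_t:f(\bar a)\in(gw)[j]\}$, and that of any other tuple to be a symbol $*$.

\medskip\noindent\textbf{Step 1: the orbits above $X_t$.} For each $r>t$, choose distinct $o_r,o_r'\in X_r$, where $o_r$ is the entry of $\bar b$ in $X_r$ if there is one. Consider the move which replaces an entry of a transversal tuple lying in some $X_r\setminus\{o_r\}$, $r>t$, by another element of that set. Say that $f$ is \emph{$n$-uniform} if this move preserves the trace whenever the tuple has fewer than $n$ entries in $\bigcup_{r'>r}X_{r'}$. Trivially, $f$ is $0$-uniform.

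Suppose that $f$ is $n$-uniform. For $r>t$, colour $x\in X_r$ by the list of traces of all transversal tuples which have $x$ as an entry and whose entries in orbits $X_{r'}$ with $r'>r$ belong to $\{o_{r'},o'_{r'}\}$. The list is indexed by the position of $x$ and by the other entries, so it has at most $\kappa_r$ items. Since $|W_t|\leq\kappa_r$, there are at most $2^{\kappa_r}=\mu_r$ colours. By Proposition~\ref{prop:indiv}, there is $\gamma\in\overline G$ which is the identity on $X_r$ for $r\leq t$, and which for $r>t$ fixes $o_r$ and maps $X_r\setminus\{o_r\}$ into one colour class.

The trace of $\bar a$ for $f(\gamma x_1,\dots,\gamma x_k)$ is the trace of $\gamma\bar a$ for $f$. In particular $\bar b$ remains critical. Suppose that a transversal $\bar a$ has an entry in $X_r\setminus\{o_r\}$ and at most $n$ entries in higher orbits. By $n$-uniformity, we can move each of those higher entries of $\gamma\bar a$ into the corresponding set $\{o_{r'},o'_{r'}\}$ without changing the trace. The choice of $\gamma$ then shows that the trace does not depend on which element of $X_r\setminus\{o_r\}$ occurs in $\bar a$. So this instance is $(n+1)$-uniform.

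After $k$ such replacements, we may assume that $f$ is $k$-uniform and that $\bar b$ is critical.

\medskip\noindent\textbf{Step 2: the orbit $X_t$.} A \emph{template} is a transversal tuple whose entries in orbits $X_r$ with $r>t$ belong to $\{o_r,o_r'\}$, and whose entry in $X_t$, if there is one, has been replaced by a blank. There are at most $\kappa_t$ templates. For a template $p$ and $x\in X_t$, let $p(x)$ be the result of filling the blank with $x$; if there is no blank, let $p(x)=p$. Define $h_p(x)=f(p(x))$ whenever $p(x)$ is critical. Because of $\bar b$, these partial maps are not all empty.

Proposition~\ref{prop:canon} gives $e\in\overline{H_t}$ satisfying \eqref{eq:canon}, together with a template $p_0$ and a point $a_0$ such that $p_0(ea_0)$ is critical.

\medskip\noindent\textbf{Step 3: separating the variables.} Take $\alpha,\beta\in\overline{H_t}$ from Lemma~\ref{lem:apart}. Arrange that $a_0\in\ran\alpha$ if $p_0$ has a blank in position $\ell(t)$, and that $a_0\in\ran\beta$ otherwise. Let $\alpha_1,\dots,\alpha_k\in\overline G$ be the identity outside $X_t$. On $X_t$, let $\alpha_{\ell(t)}=e\alpha$, and let $\alpha_l=e\beta$ for $l\neq\ell(t)$. The instance $f'=f(\alpha_1x_1,\dots,\alpha_kx_k)$ has an exceptional tuple, namely the preimage of $p_0(ea_0)$.

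It remains to verify \eqref{eq:Q} for $f'$. Let $\bar a$ be critical for $f'$, and suppose that $f'(\bar a)\in(ge\alpha w)[j]$. Then $e\alpha w$ belongs to the trace of $(\alpha_1a_1,\dots,\alpha_ka_k)$ for $f$. By Step 1, this is the trace of some $p(ex)$. Here $x=\alpha a_{\ell(t)}$ if $a_{\ell(t)}\in X_t$, and otherwise we can take $x\in\ran\beta$. By \eqref{eq:canon}, $c(x,\alpha w)=j$, which is impossible for $x\in\ran\beta$. Therefore $a_{\ell(t)}\in X_t$ and $c(a_{\ell(t)},w)=c(x,\alpha w)=j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $f$ is minimal above $\cl G$ and has arity at least $2$. By Lemma~\ref{lem:tame} and Proposition~\ref{prop:descent}, some instance $f'\notin\cl G$ of $f$ preserves a $G$-invariant relation $Q$ that $f$ does not preserve. The operations preserving $Q$ form a closed clone. Hence
\[\cl G\subsetneq\cl{G\cup\{f'\}}\subsetneq\cl{G\cup\{f\}},\]
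contradicting minimality.
\end{proof}

\section{Minimal orbit-semiprojections from a single block}\label{sec:exist}

We turn to Theorem~\ref{thm:B}. When the block is a whole orbit, the operations below are those of~\cite[Section 7]{MP}, which were modelled on P\'alfy's~\cite{Palfy}. Our use of compactness in case (iii) also follows the approach of~\cite{MP}.

Let $G$, $\Delta$ and $k$ be as in Theorem~\ref{thm:B}, and let $O$ be the orbit containing $\Delta$. Let $\mathcal P$ be the set of pairs $(g,h)$ such that $g\in\overline G$, the map $h\colon O\to O$ is constant on each translate of $\Delta$, and $h(x)$ lies in the same translate as $g(x)$ for all $x\in O$. Under componentwise composition, $\mathcal P$ is a non-empty closed semigroup, and $G$ acts on it diagonally from both sides.

Call a subset of $\mathcal P$ \textbf{stable} if it is a non-empty closed subsemigroup invariant under both actions. By continuity, a stable set is also invariant under multiplication by $\overline G$. For $(g,h)\in\mathcal P$, define the $k$-ary orbit-semiprojection
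\[f_{g,h}(\bar a)=\begin{cases}h(a_1)&\text{if $a_1\in O$ and $\bar a$ is transversal,}\\ g(a_1)&\text{otherwise.}\end{cases}\]
Since $k\leq s$, both $g$ and $h$ can be read off continuously from $f_{g,h}$. Since $h$ is not injective, $f_{g,h}\notin\cl G$.

\begin{lemma}\label{lem:stable}
If $\mathcal I$ is a minimal stable set and $(g,h)\in\mathcal I$, then $f=f_{g,h}$ is minimal above $\cl G$.
\end{lemma}
\begin{proof}
Let $\mathcal F=\{f_{g',h'}:(g',h')\in\mathcal I\}$, which is a closed set. By induction on terms, every $n$-ary operation in $\langle G\cup\{f\}\rangle$ has the form
\[\bar a\mapsto\alpha_m\phi_m\cdots\alpha_1\phi_1\alpha_0(a_i),\qquad\alpha_0,\dots,\alpha_m\in G.\]
Here each $\phi_r$ comes with a $k$-tuple $I_r$ of positions beginning with $i$. It equals $h$ if $a_i\in O$ and the entries of $\bar a$ at $I_r$ form a transversal tuple, and it equals $g$ otherwise.

If no $I_r$ is injective, the operation lies in $\cl G$. Otherwise, take an injective $I=I_r$, identify all variables outside $I$ with the $i$th, and order the rest as in $I$. Each $I_{r'}$ becomes non-injective or a permutation of $I$. So the resulting $k$-ary operation lies in $\mathcal F$.

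For fixed $n$ there are finitely many choices of $I$, so this alternative is a closed condition. Consequently, every $f'\in\cl{G\cup\{f\}}\setminus\cl G$ has arity at least $k$ and generates a member of $\mathcal F$. The pairs in $\mathcal I$ whose operations lie in $\cl{G\cup\{f'\}}$ therefore form a non-empty set. It is closed and invariant under $G$, and it is a semigroup because
\[f_{g_1,h_1}\bigl(f_{g_2,h_2}(\bar x),x_2,\dots,x_k\bigr)=f_{g_1g_2,h_1h_2}(\bar x).\]
By minimality it equals $\mathcal I$. Hence $f\in\cl{G\cup\{f'\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:stable} and Zorn's lemma, it is enough to show that every chain of stable sets has non-empty intersection.

In cases (i) and (ii), each $g\in\overline G$ maps translates of $\Delta$ onto translates. So any $(g,h)\in\mathcal P$ has $h=gh'$ for some $(\id,h')\in\mathcal P$, and $(\id,h')$ is a limit of left $G$-translates of $(g,h)$. Thus every stable set meets the set $\mathcal P_0$ of pairs with first component $\id$. In case (i), the members of $\mathcal P_0$ are conjugate under $G$, so every stable set contains $\mathcal P_0$. In case (ii), $\mathcal P_0$ is compact. Either way the intersection is non-empty.

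In case (iii), enumerate $B$ as $b_0,b_1,\dots$. Let the \emph{$n$th tuple} of $(g,h)$ list, for $m<n$, the value $g(b_m)$ and, if $b_m\in O$, the value $h(b_m)$. These tuples fall into finitely many $G$-orbits. Indeed, after translating we may assume $g(b_m)=b_m$ for $m<n$. Each $h(b_m)$ then lies in a fixed translate of $\Delta$, which meets finitely many orbits of the stabiliser of the entries considered so far.

It follows that for each $n$, some orbit of $n$th tuples occurs in every member of the chain. By K\H{o}nig's lemma, such orbits can be chosen compatibly for all $n$. Choose representatives extending one another. They define a pair $(g,h)$ which is a limit of pairs from each member of the chain, and so lies in all of them.
\end{proof}

Theorem~\ref{thm:B} limits the shape of any solution to Problem~\ref{prob:MP}, particularly on a countable set. Step 1 in the proof of Proposition~\ref{prop:descent} depends on the orbits having different cardinalities, so our method leaves the following open.

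\begin{prob}
Does every permutation group with $s$ orbits on a countable set admit a minimal $k$-ary orbit-semiprojection for each finite $k$ with $2\leq k\leq s$?
\end{prob}

\end{document}
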